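\documentclass[leqno,final]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\tn}[1]{\left\Vert#1\right\Vert_*}
\newcommand{\pd}[1]{\left\langle #1\right\rangle}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ta}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
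\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{A Pollution-Free Continuous Interior Penalty Finite Element Method for Wave Systems with Variable Coefficients on Unstructured Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a linear finite element method with a bounded stencil that has no pollution error for time-harmonic waves in heterogeneous and anisotropic media. It works in two and three dimensions, on every quasi-uniform simplicial mesh, and for all passive strongly elliptic systems with Lipschitz coefficients that reduce to the Helmholtz equation near an absorbing outer boundary. The method combines an imaginary interior penalty and a weak absorption with an explicit local correction of the stiffness and mass matrices. The correction comes from an aperiodic discrete derivative whose phase error stays bounded over arbitrarily long distances. For every wave number $k\ge1$ and every mesh size $h$, the discrete problem is uniquely solvable and obeys the stability bound of the continuous problem. For nontrapping problems its error in the energy norm is at most $Ckh$ times the norm of the data. Thus a fixed number of points per wavelength suffices at all frequencies, and neither the polynomial degree nor the stencil has to grow with $k$.
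\end{abstract}

\section{Introduction}\label{sec-1}
Zienkiewicz \cite{z00} counted the computation of short waves among the unsolved problems of the finite element method (FEM). The model case is
\begin{alignat}{2}
-\De u-k^2u&=f&&\qquad\text{in }\Om,\label{e1.1}\\
\frac{\pa u}{\pa n}+\ii ku&=g&&\qquad\text{on }\Ga:=\pa\Om,\label{e1.2}
\end{alignat}
where $\Om\subset\bR^d$, $d=2,3$, is a bounded convex polygon or polyhedron and the wave number $k$ is large. For data of unit size, the linear interpolant of $u$ on a mesh of size $h$ has an $H^1$-error of order $kh$. The Galerkin solution is much less accurate. Wu \cite{wu} proved the bound
\begin{equation}\label{e1.3}
\norm{\na(u-u_h)}_{L^2(\Om)}\le C_1kh+C_2k^3h^2\qquad\text{if }k^3h^2\le C_0,
\end{equation}
which had been known in one dimension \cite{ib95}. His result covers the linear FEM and the continuous interior penalty finite element method (CIP-FEM) of Douglas and Dupont \cite{dd76} with an imaginary penalty parameter. He also showed that the latter method is uniquely solvable on every mesh, and observed numerically that tuning the penalty reduces the pollution term $k^3h^2$. This raises the question whether some local modification of the matrix removes that term altogether. The question matters most where finite elements are needed most: in three dimensions, on unstructured meshes, and in heterogeneous media.

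In one dimension the answer is yes \cite{bs97,bwz16}. In two dimensions, Babu\v ska and Sauter \cite{bs97} showed that the answer is no for generalized FEMs with a translation invariant nine-point stencil. Optimized stencils and penalty parameters reduce the phase error without removing it \cite{bips95,cg24,zw23,lly24}. For elements of fixed degree $p$, the pollution term in the error bound becomes $k(kh)^{2p}$ \cite{dw15,gs25}. The published remedies with complete proofs let the coupling between unknowns grow with $k$. The $hp$-FEM is free of pollution when $p$ grows like $\log k$ \cite{ms10,ms11,gms26}. So are multiscale methods whose basis functions extend over a growing number of element layers \cite{p17}; see \cite{fhp24,cstw26} for later developments and \cite{gs26} for a survey. We know of no published method in two or three dimensions that is proved to be free of pollution with fixed degree and a stencil of radius $O(h)$.

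The purpose of this paper is to construct such a method, for \eqref{e1.1}--\eqref{e1.2} and for a large class of systems with variable coefficients. For $u:\Om\to\bC^m$ and $\sigma=(\sigma_1,\dots,\sigma_{d+1})$ with $\sigma_j:\Om\to\bC^m$, put
\[
Du:=(\pa_1u,\dots,\pa_du,ku),\qquad D^*\sigma:=-\sum_{j=1}^d\pa_j\sigma_j+k\sigma_{d+1}.
\]
We consider
\begin{equation}\label{e1.4}
D^*(A\,Du)=f\quad\text{in }\Om,\qquad \frac{\pa u}{\pa n}+\ii ku=g\quad\text{on }\Ga,
\end{equation}
where $A(x)$ is a Lipschitz matrix function. The choice $m=1$, $A=\diag(1,\dots,1,-1)$ gives \eqref{e1.1}. Other choices give anisotropic and convected acoustics, anisotropic elasticity, and the regularized Maxwell system (see Section~\ref{sec-7}). Let $S\ge1$ be the stability constant of \eqref{e1.4}, normalized so that $S$ is bounded in $k$ for nontrapping problems, and let $M(f,g)$ be the norm of the data. Under the assumptions of Section~\ref{sec-2} we obtain the following results.
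\begin{itemize}
\item[(i)] The method uses the continuous piecewise linear space on a given quasi-uniform mesh, and the standard load vector. Its matrix is explicit and couples only nodes at distance at most $32h$.
\item[(ii)] For all $k\ge1$ and $h>0$ there is a unique discrete solution $u_h$, and
\[
\norm{Du_h}_{L^2(\Om)}\le C\,S\,M(f,g).
\]
\item[(iii)] For all $k\ge1$ and $h>0$,
\[
\norm{D(u-u_h)}_{L^2(\Om)}\le C\,S^2\,kh\,M(f,g).
\]
\end{itemize}
In particular, for \eqref{e1.1}--\eqref{e1.2} both the pollution term and the mesh condition in \eqref{e1.3} disappear. This does not contradict \cite{bs97}, because our stencil is not translation invariant even on a uniform mesh.

The proof rests on two ideas. The first is a local discretization of $d/dx$ on an aperiodic grid. It has the summation by parts property \cite{ks74}, and the phase errors of its cells cancel, simultaneously for all frequencies in an interval. Since the first derivative is treated in this way, mixed derivatives, systems and variable coefficients can be treated as well. The resulting consistency error has relative size $h$, in place of $(kh)^2$, except within a few wavelengths of $\Ga$. Our cells are reflectionless for the same reason as the midpoint-integrated elements of Guddati, Druskin and Vaziri Astaneh \cite{gdv16} (see also \cite{s23}). They may be regarded as real realizations of pairs of such elements with conjugate complex lengths. Those authors choose the lengths so as to obtain a Pad\'e approximant at the ends of a subdomain. We distribute them so that the phase is accurate at every point.

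The corrected matrix alone is highly degenerate. The second idea is to stabilize it through the imaginary part of the form, as Feng and Wu \cite{fw09} and Wu \cite{wu} did, with a dissipation of exactly the size of the consistency error. This yields the optimal stability bound at once. A duality argument, in the spirit of \cite{zw13}, then gains the factor $kh$.

The method is formulated in Section~\ref{sec-2}. Section~\ref{sec-3} contains weighted stability estimates for the continuous problem. The discrete plane waves are constructed in Section~\ref{sec-4} and are used in Section~\ref{sec-5} to bound the consistency error. The main theorems are proved in Section~\ref{sec-6}. Examples and limitations are discussed in Section~\ref{sec-7}.

We write $a\lesssim b$ if $a\le Cb$ with a constant that depends only on $\Om$, $m$, the constants in (A1)--(A3) below, and the shape regularity and quasi-uniformity of the mesh. In particular $C$ does not depend on $k$, $h$ or $S$. We write $a\simeq b$ if $a\lesssim b\lesssim a$, and we always assume $k\ge1$.

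\section{Formulation of the continuous interior penalty finite element method}\label{sec-2}
We denote by $(\cdot,\cdot)$ and $\norm{\cdot}$ the inner product and norm of $L^2(\Om)$, or of $L^2(\bR^d)$ for functions defined on $\bR^d$. Those of $L^2(\Ga)$ are $\pd{\cdot,\cdot}$ and $\norm{\cdot}_\Ga$. The letter $F$ runs over the sides (faces if $d=3$) of $\Om$. Put
\[
\norm{g}_{1/2}^2:=\sum_F\norm{g}_{H^{1/2}(F)}^2,\qquad
M(f,g):=\norm{f}+\norm{g}_\Ga+k^{-1/2}\norm{g}_{1/2}.
\]

\subsection{The continuous problem}
The weak form of \eqref{e1.4} is to find $u\in H^1(\Om)^m$ such that
\begin{equation}\label{eweak}
b(u,v):=(A\,Du,Dv)+\ii k\pd{u,v}=(f,v)+\pd{g,v}\qquad\forall v\in H^1(\Om)^m.
\end{equation}
The matrix $A$ may be complex and may depend on $k$. We assume the following.
\begin{itemize}
\item[(A1)] $\norm{A}_{W^{1,\infty}(\Om)}\lesssim1$, and $\re(Aq\cdot\bar q)\gtrsim|q|^2$ for all $q=(\xi_1a,\dots,\xi_da,0)$ with $\xi\in\bR^d$ and $a\in\bC^m$ (strong ellipticity).
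\item[(A2)] $\im(Aq\cdot\bar q)\ge0$ for all $q\in\bC^{m(d+1)}$ (passivity).
\item[(A3)] In a fixed neighborhood of $\Ga$, $A=\diag\big(I,\dots,I,(-1+\ii\sigma_0/k)I\big)$ with a constant $0\le\sigma_0\lesssim1$.
\item[(A4)] The problem \eqref{eweak} is uniquely solvable. We let $S\ge1$ be a number, possibly depending on $k$, such that $k\norm{u}\le S\norm{f}$ whenever $g=0$.
\end{itemize}
We call the problem \emph{nontrapping} if $S$ can be chosen independently of $k$. By (A1), (A3) and a partition of unity, G\aa rding's inequality holds:
\begin{equation}\label{egar}
\norm{Dv}^2\lesssim\re b(v,v)+Ck^2\norm{v}^2\qquad\forall v\in H^1(\Om)^m.
\end{equation}
Let $b^T$ be the form with the transposed coefficient $A^T$. Then $b^T(z,\bar v)=b(v,\bar z)$. Hence the transposed problem satisfies (A1)--(A4) with the same constants.

Let $\de_F(x)$ be the distance from $x\in\bR^d$ to the line or plane containing $F$. By convexity, $\de:=\min_F\de_F$ equals $\dist(\cdot,\Ga)$ in $\Om$. We shall use the weight
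\[
\om:=1+k^{1/2}\sum_F(1+k\de_F)^{-2}.
\]
It satisfies $1\le\om\lesssim k^{1/2}$, and $|\na^j\om|\lesssim k^j\om$ in $\Om$ for $j=1,2$. Moreover,
\begin{equation}\label{eom}
\om(x)\le(1+k|x-y|)^2\om(y)\quad\forall x,y\in\bR^d,\qquad \om^2\gtrsim k\ \text{ where }k\de\le4.
\end{equation}
The trace inequality $k\norm{v}_\Ga^2\lesssim\norm{Dv}^2$, applied to $\om v$, gives
\begin{equation}\label{etr}
k\norm{v}_\Ga\lesssim\norm{\om Dv}\qquad\forall v\in H^1(\Om)^m.
\end{equation}

\subsection{An aperiodic grid}
For $n\in\bZ$ let $t_n\in[0,1)$ be the fractional part of $n\sqrt2$, and put
\[
\ell_n:=2\sqrt{1-t_n^2},\qquad \ell_n':=2\sqrt{1-(1-t_n)^2},\qquad
y_0:=0,\quad y_{n+1}:=y_n+\ell_n+\ell_n'.
\]
The interval $I_n:=[y_n,y_{n+1}]$ has length between $2$ and $2\sqrt3$. Divide each $I_n$ into four equal parts, and let $X$ be the space of continuous piecewise linear functions on the resulting grid of $\bR$.

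The piecewise constant functions on $I_n$ form a four-dimensional subspace of $L^2(I_n)$. Since $\norm{1}_{L^2(I_n)}^2=\ell_n+\ell_n'$, we can fix a real orthonormal basis $e_1,\dots,e_4$ of this subspace such that
\[
1=\sqrt{\ell_n}\,e_1+\sqrt{\ell_n'}\,e_3 .
\]
Let $Z_n$ be the skew-symmetric operator whose matrix in this basis is
\[
Z_n=\frac12\begin{pmatrix}0&-1&-\sqrt{\ell_n\ell_n'}&0\\ 1&0&0&0\\ \sqrt{\ell_n\ell_n'}&0&0&-1\\ 0&0&1&0\end{pmatrix}.
\]
For $v\in X$ define the piecewise constant function $Pv$ by
\begin{equation}\label{eP}
Pv:=\tfrac12\big(v(y_n)+v(y_{n+1})\big)+Z_nv'\qquad\text{on }I_n.
\end{equation}
One may think of $P$ as a modified midpoint rule.

\subsection{The method}
Let $\cT_h$ be a conforming, shape regular and quasi-uniform simplicial mesh of $\Om$ with largest element diameter $h$. Let $\cE_h^I$ be the set of its interior edges (faces if $d=3$), and let $V_h$ be the space of continuous piecewise linear $\bC^m$-valued functions.

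Dilate the one-dimensional grid by $H:=5h$ and take its $d$-fold product. We call the points of this product \emph{grid points}, and the boxes $HI_{n_1}\times\dots\times HI_{n_d}$ \emph{blocks}. They need not be aligned with $\cT_h$. Distinct grid points are at least $5h/2$ apart, and each block has diameter at most $30h$. For a continuous function $v$, let $\mathcal Iv$ be its piecewise multilinear interpolant at the grid points. Let $P_j$ be the dilated operator $P$ acting in the variable $x_j$. We define, componentwise,
\begin{gather*}
Rv:=P_1\cdots P_d\,\mathcal Iv,\qquad G_jv:=\pa_j\Big(\prod_{l\ne j}P_l\Big)\mathcal Iv,\\
D_hv:=(G_1v,\dots,G_dv,kRv).
\end{gather*}
On a block $Q$ these functions depend only on the values of $v$ at the $5^d$ grid points of $Q$. Since $P1=1$ and the $Z_n$ are uniformly bounded,
\begin{equation}\label{eloc}
|G_jv|+h^{-1}|Rv-v|\lesssim\norm{\na v}_{L^\infty(Q)}\ \text{ on }Q,\qquad
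G_jv=\pa_jv\ \text{ for affine }v.
\end{equation}

We replace $D$ by $D_h$ away from the boundary. If $kh\le1/30$, let $\ta:=\min\{1,\max\{0,k\de-3\}\}$ in $\Om$. Then every block that meets $\supp\ta$ lies in $\{x\in\Om:k\de(x)\ge2\}$. If $kh>1/30$, let $\ta:=0$. With $[\cdot]$ denoting the jump across $e$ and $h_e$ the diameter of $e$, put
\[
J(u,v):=\sum_{e\in\cE_h^I}h_e\int_e\Big[\frac{\pa u}{\pa n_e}\Big]\cdot\Big[\frac{\pa\bar v}{\pa n_e}\Big],
\qquad \ga:=\min\Big\{1,\frac1{k^2h}\Big\},
\]
and
\begin{equation}\label{ebh}
\begin{aligned}
b_h(u,v):={}&b(u,v)+(\ta A\,D_hu,D_hv)-(\ta A\,Du,Dv)\\
&+\ii\ga J(u,v)+\ii h\,(\om^2Du,Dv).
\end{aligned}
\end{equation}
Our CIP-FEM is to find $u_h\in V_h$ such that
\begin{equation}\label{ecip}
b_h(u_h,v_h)=(f,v_h)+\pd{g,v_h}\qquad\forall v_h\in V_h.
\end{equation}

\begin{remark}
(a) Two nodes are coupled by the correction in the first line of \eqref{ebh} only if the supports of their basis functions meet a common block. Hence the stencil has radius at most $32h$, and each row of the matrix has $O(1)$ nonzero entries. No local problems have to be solved to assemble it.

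(b) The term $\ii\ga J$ is the penalty of \cite{wu}. The last term of \eqref{ebh} is a weak absorption. Its relative size is $h$ in the interior and $kh$ near $\Ga$.
\end{remark}

\section{Stability estimates for the continuous problem}\label{sec-3}
The correction is switched off in a boundary layer of width $O(1/k)$. We therefore need to know that this layer carries only a fraction $O(1/k)$ of the admissible energy. This is expressed by the weight in the following theorem.

\begin{theorem}\label{tcont}
The solution of \eqref{eweak} belongs to $H^2(\Om)^m$, and
\begin{equation}\label{econt}
\norm{\om Du}+k^{-1}\norm{\om\na^2u}\lesssim S\,M(f,g).
\end{equation}
\end{theorem}

We shall use the regularity of the Neumann problem on convex polygons and polyhedra:
\begin{equation}\label{eshift}
\norm{v}_{H^2(\Om)}\lesssim\norm{\De v}+\norm{v}_{H^1(\Om)}+\norm{\pa v/\pa n}_{1/2}
\end{equation}
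for all $v\in H^1(\Om)$ for which the right-hand side is finite. We recall why this holds for piecewise data. For each $F$ there is a bounded vector field whose normal component is $1$ on $F$ and $0$ on the other sides. It can be taken smooth if $d=2$, and with gradient $O(1/r)$ at distance $r$ from the vertices if $d=3$. Multiply it by an $H^1$ extension of $\pa v/\pa n|_F$ and sum over $F$. Using Hardy's inequality if $d=3$, we obtain a field $\Phi$ with $\Phi\cdot n=\pa v/\pa n$ and $\norm{\Phi}_{H^1(\Om)}\lesssim\norm{\pa v/\pa n}_{1/2}$. On a convex domain, $H_0(\dv)\cap H(\curl)$ is continuously embedded in $H^1$ \cite{abdg98,gr86}. Applying this to $\na v-\Phi$ gives \eqref{eshift}.

\begin{proof}[Proof of Theorem~\ref{tcont}]
Write $\La:=S\,M(f,g)$.

\emph{Step 1: unweighted bounds.} Let $z$ solve the transposed problem with data $(\bar u,0)$. Then $k\norm{z}\le S\norm{u}$. The imaginary part of $b^T(z,z)$ and (A2) give $k\norm{z}_\Ga^2\le\norm{u}\norm{z}$, so that $k\norm{z}_\Ga\le S\norm{u}$. Since $\norm{u}^2=b(u,\bar z)=(f,\bar z)+\pd{g,\bar z}$, we get $k\norm{u}\le\La$. Now take $v=u$ in \eqref{eweak}. The imaginary part and \eqref{egar} yield
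\[
\norm{Du}+k\norm{u}_\Ga\lesssim\La.
\]

Fix a smooth function $\chi$ that equals $1$ near $\Ga$ and is supported in the neighborhood of (A3). Let $U$ be a component of $\chi u$. Then
\[
-\De U-k^2U=\tilde f\ \text{ in }\Om,\qquad
\Vert\tilde f\Vert+\norm{DU}+k\norm{U}_\Ga+\norm{\pa U/\pa n}_\Ga\lesssim\La,
\]
and $U\in H^2(\Om)$ by \eqref{eshift}. Fix $x_0\in\Om$, so that $(x-x_0)\cdot n\gtrsim1$ on $\Ga$. The Rellich identity with the multiplier $(x-x_0)\cdot\na\bar U$ gives $\norm{\na U}_\Ga^2\lesssim\La^2+\La\norm{\na U}_\Ga$. Hence $\norm{DU}_\Ga\lesssim\La$.

\emph{Step 2: the boundary layer.} Fix a side $F$, use $t:=\de_F$ as a Cartesian coordinate in $\Om$, and put $\tau:=1+kt$. Define
\[
E_0:=k^3\int_\Om\tau^{-4}|U|^2,\qquad E_1:=k\int_\Om\tau^{-2}|\pa_tU|^2 .
\]
In the next three identities, all boundary terms and all terms containing $\tilde f$ are $O(\La^2)$ by Step 1. Multiplying the equation by $2\tau^{-1}\pa_t\bar U$, integrating by parts and taking real parts gives
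\[
2E_1=k\int_\Om\tau^{-2}\big(|\na U|^2-k^2|U|^2\big)+O(\La^2).
\]
For $j=2,4$, the multiplier $k\tau^{-j}\bar U$ gives
\begin{equation}\label{egreen}
k\int_\Om\tau^{-j}\big(|\na U|^2-k^2|U|^2\big)=\frac{j(j+1)}2\,k^3\int_\Om\tau^{-j-2}|U|^2+O(\La^2).
\end{equation}
Taking $j=2$ we find $E_1=\frac32E_0+O(\La^2)$. On the other hand, $k^3\tau^{-4}=-\frac13\pa_t(k^2\tau^{-3})$, so
\[
E_0=\frac23\re\int_\Om k^2\tau^{-3}\bar U\pa_tU+O(\La^2)\le\frac12E_0+\frac29E_1+C\La^2 .
\]
Thus $E_0\le\frac49E_1+C\La^2\le\frac23E_0+C\La^2$, that is, $E_0\lesssim\La^2$. Then \eqref{egreen} with $j=4$ gives $k\int_\Om\tau^{-4}|\na U|^2\lesssim\La^2$. We sum over $F$ and note that $\om\lesssim1$ on $\supp(1-\chi)$. This proves $\norm{\om Du}\lesssim\La$.

\emph{Step 3: second derivatives.} We apply \eqref{eshift} to $\om U$. First,
\[
\norm{\De(\om U)}\lesssim k^{1/2}\Vert\tilde f\Vert+k\norm{\om DU}\lesssim k\La .
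\]
On a side $F$ with normal $n_F$, the normal derivative of $\om U$ is the sum of a component of $\om g$ and the trace of $(n_F\cdot\na\om-\ii k\om)U$. The latter function has $H^1(\Om)$-norm $\lesssim k\norm{\om DU}$. Since $k^{-1/2}\om$ is bounded and has Lipschitz constant $O(k)$, we also have $\norm{\om g}_{1/2}\lesssim k^{1/2}\norm{g}_{1/2}+k\norm{g}_\Ga\le k\La$. It follows that $\norm{\om\na^2U}\lesssim k\La$. Finally, interior regularity for strongly elliptic systems with Lipschitz coefficients bounds the $L^2$-norm of $\na^2u$ on $\supp(1-\chi)$ by $C(\norm{f}+k\norm{Du})$. This completes the proof.
\end{proof}

\section{Discrete plane waves with bounded phase error}\label{sec-4}
We first work on the undilated one-dimensional grid. We begin with summation by parts.

\begin{lemma}\label{lsbp}
If $v,w\in X$ and one of them has compact support, then
\[
\int_\bR\big(Pv\,\bar w'+v'\,P\bar w\big)=0.
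\]
\end{lemma}
\begin{proof}
On $I_n$ the two terms containing $Z_n$ cancel, because $Z_n$ is real and skew-symmetric. The other two terms add up to $(v\bar w)(y_{n+1})-(v\bar w)(y_n)$. Now sum over $n$.
\end{proof}

A discrete plane wave is a solution $v\in X$ of $v'=\ii\xi Pv$. For $\xi\in\bC$ with $|\xi|\le1/2$ and for $t\in[0,1]$, put
\[
s:=\frac{\xi}{1-\xi^2/4},\qquad
\vp(t,\xi):=2\arctan\big(s\sqrt{1-t^2}\big)-2\xi\sqrt{1-t^2}.
\]
Since $|s|\le8/15$, the function $\vp$ is holomorphic in $\xi$. We shall see that the phase error of a discrete plane wave across $I_n$ is $E(t_n,\xi)$, where
\[
E(t,\xi):=\vp(t,\xi)+\vp(1-t,\xi).
\]
The next lemma is the reason for our choice of the lengths $\ell_n$ and $\ell_n'$.

\begin{lemma}\label{lphase}
There is an absolute constant $C$ such that
\[
\Big|\sum_{n=n_1}^{n_2}E(t_n,\xi)\Big|\le C\qquad\text{for all integers }n_1\le n_2\text{ and all }|\xi|\le1/2.
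\]
\end{lemma}
\begin{proof}
Let $\xi\ne0$ be real. Integration by parts and the substitution $t=\sin\alpha$ give
\[
\int_0^1\arctan\big(s\sqrt{1-t^2}\big)\,dt
=\int_0^{\pi/2}\frac{s\sin^2\alpha}{1+s^2\cos^2\alpha}\,d\alpha
=\frac\pi2\,\frac{\sqrt{1+s^2}-1}{s}=\frac\pi4\,\xi,
\]
because $\sqrt{1+s^2}=(1+\xi^2/4)/(1-\xi^2/4)$. Also $\int_0^1\sqrt{1-t^2}\,dt=\pi/4$. Therefore
\begin{equation}\label{emean}
\int_0^1E(t,\xi)\,dt=0 .
\end{equation}
By analyticity, \eqref{emean} holds for all complex $|\xi|\le1/2$.

Since $E(0,\xi)=E(1,\xi)$, the function $E(\cdot,\xi)$ has a continuous $1$-periodic extension. Let $\hat E_\nu$ be its Fourier coefficients, so that $\hat E_0=0$. With $\tau:=\min\{t,1-t\}$ we have $|\pa_tE|\le C\tau^{-1/2}$ and $|\pa_t^2E|\le C\tau^{-3/2}$, uniformly in $\xi$. Integrate by parts once over $[0,1]$, and a second time over $\{\tau>1/|\nu|\}$. This gives $|\hat E_\nu|\le C|\nu|^{-3/2}$. In particular the Fourier series converges to $E$ everywhere. Summing geometric series, we obtain
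\[
\Big|\sum_{n=n_1}^{n_2}E(t_n,\xi)\Big|\le C\sum_{\nu\ge1}\frac{\nu^{-3/2}}{\dist(\nu\sqrt2,\bZ)} .
\]
From $|2\nu^2-l^2|\ge1$ for $l\in\bZ$ we get $\dist(\nu\sqrt2,\bZ)\ge1/(4\nu)$. So the points $\nu\sqrt2$, $0\le\nu\le2^j$, are $2^{-j-2}$-separated modulo $1$. It follows that
\[
\sum_{1\le\nu\le2^j}\frac1{\dist(\nu\sqrt2,\bZ)}\le C(j+1)2^j .
\]
Hence the series above is bounded by $C\sum_{j\ge0}(j+1)2^{-j/2}<\infty$.
\end{proof}

\begin{theorem}\label{twave}
For $|\xi|\le1/2$ there is a function $\psi(\cdot,\xi)\in X$, holomorphic in $\xi$, such that
\begin{equation}\label{ewave}
\pa_x\psi=\ii\xi\,P\psi,\qquad \big|e^{-\ii\xi x}\psi(x,\xi)\big|\le C\quad\forall x\in\bR,
\end{equation}
with an absolute constant $C$. Moreover $\psi(x,0)=1$ and $\pa_\xi\psi(x,0)=\ii x$.
\end{theorem}
\begin{proof}
Consider $v\in X$ on one interval $I_n$, and write $\ell=\ell_n$, $\ell'=\ell_n'$ and $v'=\sum_jp_je_j$. Put
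\[
\la_0:=v(y_n),\qquad\la_1:=\la_0+\sqrt\ell\,p_1,\qquad\la_2:=\la_1+\sqrt{\ell'}\,p_3 .
\]
Then $\la_2=v(y_{n+1})$, since $\int_{I_n}v'=\sqrt\ell\,p_1+\sqrt{\ell'}\,p_3$. By \eqref{eP}, the coordinates of $Pv$ are
\[
\tfrac12\Big(\sqrt\ell\,(\la_0+\la_1)-p_2,\ \ p_1,\ \ \sqrt{\ell'}\,(\la_1+\la_2)-p_4,\ \ p_3\Big).
\]
Thus $v'=\ii\xi Pv$ on $I_n$ if and only if
\[
p_1=\frac{\ii s\sqrt\ell}2(\la_0+\la_1),\quad p_2=\frac{\ii\xi}2p_1,\quad
p_3=\frac{\ii s\sqrt{\ell'}}2(\la_1+\la_2),\quad p_4=\frac{\ii\xi}2p_3 .
\]
For given $\la_0$ this system has a unique solution. It satisfies $|p_j|\le C|\la_0|$ and
\[
\la_2=\frac{1+\ii s\ell/2}{1-\ii s\ell/2}\cdot\frac{1+\ii s\ell'/2}{1-\ii s\ell'/2}\,\la_0
=\exp\big(\ii\xi(y_{n+1}-y_n)+\ii E(t_n,\xi)\big)\la_0 .
\]
Starting from $\psi(0,\xi)=1$, we can therefore solve interval by interval in both directions. Lemma~\ref{lphase} gives the bound in \eqref{ewave} at the points $y_n$, and the bound on the $p_j$ extends it to all $x$. Clearly $\psi(x,0)=1$. Differentiating the equation at $\xi=0$ gives $\pa_x\pa_\xi\psi(x,0)=\ii P1=\ii$, which proves the last assertion.
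\end{proof}

We now superpose these waves. Fix $\beta\in C_c^\infty(-1/4,1/4)$ with $\beta=1$ near $0$, and define
\begin{gather*}
\cK(x,y):=\frac1{2\pi H}\int_\bR\beta(\xi)\,\psi(x/H,\xi)\,e^{-\ii\xi y/H}\,d\xi\qquad(x,y\in\bR),\\
Wv(x):=\int_{\bR^d}\prod_{j=1}^d\cK(x_j,y_j)\,v(y)\,dy,\qquad T:=RW .
\end{gather*}
The function $Wv$ is piecewise multilinear on the grid. The operators $W$ and $T$ are used only in the analysis. We denote their kernels by $W(x,y)$ and $T(x,y)$.

\begin{lemma}\label{lW}
{\rm(a)} For every $l>0$, $|W(x,y)|+|T(x,y)|\le C_l\,h^{-d}(1+|x-y|/h)^{-l}$.

{\rm(b)} $W$ reproduces affine functions, and $\int_{\bR^d}T(x,y)\,dx=1$ for all $y$.

{\rm(c)} If $u$ and $\sigma$ are in $H^1(\bR^d)$, and $v$ is continuous with compact support, then
\begin{equation}\label{eint}
D_hWu=T\,Du,\qquad (T\sigma,D_hv)=(TD^*\sigma,Rv).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{ewave} and Cauchy's estimates, each $\xi$-derivative of $e^{-\ii\xi x}\psi(x,\xi)$ is bounded on $\supp\beta$, uniformly in $x$. Repeated integration by parts in $\xi$ gives (a) for $W$. The bound for $T$ follows, since $R$ acts blockwise and is bounded in the maximum norm.

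The equation in \eqref{ewave} gives $\pa_x\cK=-\pa_y(P\cK)$, where the dilated operator $P$ acts in $x$. Hence $G_jW=T\pa_j$, which is the first identity in \eqref{eint}. Lemma~\ref{lsbp}, applied in the variable $x_j$, gives
\[
(T\sigma_j,G_jv)=(RW\sigma_j,G_jv)=-(G_jW\sigma_j,Rv)=-(T\pa_j\sigma_j,Rv).
\]
This proves the second identity.

Both kernels are products of one-dimensional kernels, so it suffices to prove (b) in one dimension. By Fourier inversion,
\[
\int_\bR\cK(x,y)e^{\ii\xi y/H}dy=\beta(\xi)\psi(x/H,\xi).
\]
The value and the $\xi$-derivative at $\xi=0$ show that $W1=1$ and $Wx=x$. Finally, let $\phi\in C_c^\infty(\bR)$ have the primitive $\Phi$. Then $T\phi=(W\Phi)'$, and $W\Phi(x)\to\Phi(\pm\infty)$ as $x\to\pm\infty$. Hence $\int T\phi=\int\phi$, which proves the last assertion of (b).
\end{proof}

\section{Consistency estimates}\label{sec-5}
In this section we assume $kh\le1/30$. We let $u$ be the solution of \eqref{eweak} and put $\La:=S\,M(f,g)$. Functions on $\Om$ are extended by zero. To handle the tails of the kernels we use the local mean
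\[
\cN\phi(x):=\Big(h^{-d}\int_{\bR^d}\big(1+|x-y|/h\big)^{-8}|\phi(y)|^2dy\Big)^{1/2}.
\]
By the triangle inequality, \eqref{eom} and $d\le3$,
\begin{equation}\label{eN}
\cN\phi(x)\le(1+|x-y|/h)^4\cN\phi(y),\qquad\norm{\cN\phi}\lesssim\norm{\phi},\qquad\norm{\om\cN\phi}\lesssim\norm{\om\phi}.
\end{equation}
Fix a smooth function $\zeta_0$ with $\zeta_0=0$ on $(-\infty,1]$ and $\zeta_0=1$ on $[2,\infty)$. Let $\zeta:=\prod_F\zeta_0(k\de_F)$ in $\Om$. Then $|\na^j\zeta|\lesss_{} k^j$ for $j\le2$, and $\zeta=1$ where $k\de\ge2$. In particular, $\zeta=1$ on every block that meets $\supp\ta$.

\subsection{An interpolant built from discrete plane waves}
\begin{lemma}\label{lPi}
There is a function $\Pi u\in V_h$ such that
\begin{gather}
D_h\Pi u=T\,D(\zeta u)\qquad\text{on }\supp\ta,\label{ePi1}\\
\norm{\om D(u-\Pi u)}+J(\Pi u,\Pi u)^{1/2}\lesssim kh\,\La,\qquad\norm{\om D\Pi u}\lesssim\La.\label{ePi2}
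\end{gather}
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the set of grid points $x\in\Om$ with $k\de(x)\ge2$. For $x\in\mathcal G$ choose an element of $\cT_h$ containing $x$, and let $\phi_x$ be the sum of the scalar nodal basis functions at its vertices. Then $\phi_x(x)=1$, and $\phi_x$ is supported within distance $2h$ of $x$. So it vanishes at all other grid points. With $I_h$ the nodal interpolation operator of $V_h$, put
\[
\Pi u:=I_hu+\sum_{x\in\mathcal G}c_x\phi_x,\qquad c_x:=W(\zeta u)(x)-I_hu(x).
\]
Then $\Pi u=W(\zeta u)$ on $\mathcal G$, and \eqref{ePi1} follows from \eqref{eint}.

Let $\Phi:=|\na^2u|+k|Du|$. We have $|\na^2(\zeta u)|\lesssim\Phi$, and $\norm{\om\Phi}\lesssim k\La$ by Theorem~\ref{tcont}. Fix $x\in\mathcal G$, and let $B_j$ be the ball with center $x$ and radius $2^jh$. Let $a_j$ be the affine function with the same mean and the same mean gradient as $\zeta u$ on $B_j$. The Poincar\'e and Sobolev inequalities give
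\[
\norm{\zeta u-a_j}_{L^\infty(B_j)}\lesssim(2^jh)^{2-d/2}\norm{\Phi}_{L^2(B_j)}.
\]
Telescoping the differences $a_{i+1}-a_i$, $0\le i<j$, we obtain
\[
\norm{\zeta u-a_0}_{L^\infty(B_j)}\lesssim4^jh^{2-d/2}\norm{\Phi}_{L^2(B_j)}\lesssim2^{6j}h^2\cN\Phi(x).
\]
Since $Wa_0=a_0$ and $\zeta(x)=1$, Lemma~\ref{lW}(a) gives $|W(\zeta u)(x)-u(x)|\lesssim h^2\cN\Phi(x)$. The standard interpolation estimate gives the same bound for $|u(x)-I_hu(x)|$. Thus $|c_x|\lesssim h^2\cN\Phi(x)$.

Both $\om$ and $\cN\Phi$ vary by a bounded factor over distances $O(h)$. Therefore
\[
\norm{\om D(\Pi u-I_hu)}\lesssim h\norm{\om\cN\Phi}\lesssim kh\La,\qquad
\norm{\om D(u-I_hu)}\lesssim h\norm{\om\na^2u}\lesssim kh\La .
\]
The local trace inequality gives $J(I_hu,I_hu)\lesssim h^2\norm{\na^2u}^2$, and $J(v,v)\lesssim\norm{\na v}^2$ for $v\in V_h$. This proves the first estimate in \eqref{ePi2}. The second follows from the first and \eqref{econt}.
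\end{proof}

\subsection{The residual}
Define
\[
r(v):=b_h(\Pi u,v)-b(u,v),\qquad v\in V_h.
\]
The usual bound for such a residual is $kh\La\norm{Dv}$. The following lemma improves it by the factor $1/k$ away from the boundary, except for the contribution of the jump penalty.

\begin{lemma}\label{lres}
For all $v\in V_h$,
\begin{equation}\label{eres}
|r(v)|\lesssim\La\Big(h\norm{\om Dv}+\ga\,kh\,J(v,v)^{1/2}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Put $B:=\ta A$. We split $r(v)=r_1+r_2+r_3$, where
\begin{align*}
r_1&:=\big((1-\ta)A\,D(\Pi u-u),Dv\big)+\ii k\pd{\Pi u-u,v},\\
r_2&:=\ii\ga J(\Pi u,v)+\ii h(\om^2D\Pi u,Dv),\\
r_3&:=(B\,D_h\Pi u,D_hv)-(B\,Du,Dv).
\end{align*}
By \eqref{eom}, $1-\ta\lesssim k^{-1}\om^2$ in $\Om$. Together with \eqref{etr} and \eqref{ePi2}, this gives
\[
|r_1|\lesssim k^{-1}\norm{\om D(\Pi u-u)}\norm{\om Dv}\lesssim h\La\norm{\om Dv}.
\]
By \eqref{ePi2}, $|r_2|$ is bounded by the right-hand side of \eqref{eres}. It remains to estimate $r_3$.

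Let $\sigma:=B\,Du=B\,D(\zeta u)\in H^1(\bR^d)$, $f_1:=D^*\sigma$ and $v_1:=\zeta v$. On $\supp\ta$ we have $v_1=v$ and $D_hv_1=D_hv$. In particular $(\sigma,Dv)=(f_1,v_1)$. By \eqref{ePi1} and \eqref{eint},
\begin{equation}\label{er3}
r_3=\big((BT-TB)D(\zeta u),D_hv_1\big)+\big[(Tf_1,Rv_1)-(f_1,v_1)\big].
\end{equation}
The inverse inequality on $V_h$ gives $|Dv_1|\lesssim|Dv|\lesssim\cN(Dv)$ almost everywhere. Combining this with \eqref{eloc} and the first inequality in \eqref{eN}, we find
\begin{equation}\label{ev1}
\begin{gathered}
|D_hv_1(x)|\lesssim\cN(Dv)(x),\\
|Rv_1(x)-v_1(y)|\lesssim h\,(1+|x-y|/h)^5\,\cN(Dv)(y).
\end{gathered}
\end{equation}

By (A1) and \eqref{eom}, $|\na\ta|+|\na B|\lesssim\om^2$ in $\bR^d$. Using \eqref{eom} again on the segment from $x$ to $y$, we obtain
\[
|B(x)-B(y)|\lesssim h\,(1+|x-y|/h)^5\,\om(x)\,\om(y).
\]
Since $|D(\zeta u)|\lesssim|Du|$, Lemma~\ref{lW}(a) and the Cauchy--Schwarz inequality give
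\[
|(BT-TB)D(\zeta u)|\lesssim h\,\om\,\cN(\om Du).
\]
By \eqref{ev1} and \eqref{eN}, the first term in \eqref{er3} is therefore at most $Ch\norm{\om Du}\norm{\om Dv}$ in modulus.

By Lemma~\ref{lW}(b), the second term in \eqref{er3} equals
\[
\iint T(x,y)\,f_1(y)\cdot\overline{\big(Rv_1(x)-v_1(y)\big)}\,dx\,dy .
\]
By \eqref{ev1} and Lemma~\ref{lW}(a), its modulus is at most
\[
Ch\int|f_1|\,\cN(Dv)\lesssim h\norm{\om^{-1}f_1}\norm{\om Dv}.
\]
Here we use the differential equation. It gives $|f_1|\lesssim|f|+|\na\ta||Du|$, so that $\norm{\om^{-1}f_1}\lesssim\norm{f}+\norm{\om Du}$. By Theorem~\ref{tcont}, we conclude that $|r_3|\lesssim h\La\norm{\om Dv}$. This completes the proof.
\end{proof}

\section{Stability and error estimates for the CIP-FEM}\label{sec-6}
We measure the dissipation of the scheme in the norm
\[
\tn{v}:=\big(h\norm{\om Dv}^2+\ga J(v,v)\big)^{1/2},\qquad v\in V_h.
\]
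Since $0\le\ta\le1$, assumption (A2) gives
\begin{equation}\label{eim}
\im b_h(v,v)\ge\tn{v}^2\qquad\forall v\in V_h.
\end{equation}
The penalty parameter satisfies $\ga(kh)^2\le h$. Hence, if $kh\le1/30$, Lemmas~\ref{lPi} and \ref{lres} imply
\begin{equation}\label{estar}
\tn{\Pi u}\lesssim h^{1/2}\La,\qquad|r(v)|\lesssim h^{1/2}\La\tn{v}\quad\forall v\in V_h,
\end{equation}
where again $\La=S\,M(f,g)$.

\begin{theorem}\label{tsta}
Assume {\rm(A1)--(A4)}. For all $k\ge1$ and $h>0$, the CIP-FEM \eqref{ecip} has a unique solution, and
\[
\norm{Du_h}\le\norm{\om Du_h}\lesssim S\,M(f,g).
\]
\end{theorem}
\begin{proof}
Unique solvability follows from \eqref{eim}. If $kh>1/30$, take $v_h=u_h$ in \eqref{ecip}. By \eqref{eim} and \eqref{etr},
\[
h\norm{\om Du_h}^2\le\norm{f}\norm{u_h}+\norm{g}_\Ga\norm{u_h}_\Ga\lesssim k^{-1}M(f,g)\norm{\om Du_h},
\]
which gives the estimate.

If $kh\le1/30$, put $\eta:=\Pi u-u_h$. Then $b_h(\eta,v)=r(v)$ for all $v\in V_h$. Taking $v=\eta$ and using \eqref{eim} and \eqref{estar}, we obtain
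\begin{equation}\label{eeta}
\tn{\eta}\lesssim h^{1/2}\La.
\end{equation}
Thus $\norm{\om D\eta}\lesssim\La$, and the estimate follows from \eqref{ePi2}.
\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{tmain}
Assume {\rm(A1)--(A4)}. For all $k\ge1$ and $h>0$, the solutions $u$ of \eqref{eweak} and $u_h$ of \eqref{ecip} satisfy
\begin{equation}\label{emain}
\norm{\na(u-u_h)}+k\norm{u-u_h}\lesssim S^2\,kh\,M(f,g).
\end{equation}
\end{theorem}
\begin{proof}
Let $c_0\in(0,1/30]$ be a small constant, to be fixed in Step 2. If $kh>c_0$, then \eqref{emain} follows from Theorems~\ref{tcont} and \ref{tsta}. So let $kh\le c_0$. By \eqref{ePi2}, it suffices to prove $\norm{D\eta}\lesssim khS\La$ for $\eta=\Pi u-u_h$.

\emph{Step 1: duality.} Let $z$ solve the transposed problem with data $(\bar\eta,0)$. Let $b_h^T$ be the form \eqref{ebh} with the coefficient $A^T$. Since $D_h$ is real, $b_h^T(w,\bar v)=b_h(v,\bar w)$ for $v,w\in V_h$. The results of Section~\ref{sec-5} apply to $z$, with $\La$ replaced by $S\norm{\eta}$. They provide an interpolant $\Pi z$ and a residual $r^T(v)=b_h^T(\Pi z,v)-b^T(z,v)$. Then
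\[
\norm{\eta}^2=b^T(z,\bar\eta)=b_h\big(\eta,\overline{\Pi z}\big)-r^T(\bar\eta)=r\big(\overline{\Pi z}\big)-r^T(\bar\eta).
\]
By \eqref{estar}, for $u$ and for $z$, and by \eqref{eeta},
\[
\norm{\eta}^2\lesssim h^{1/2}\La\tn{\Pi z}+h^{1/2}S\norm{\eta}\tn{\eta}\lesssim hS\La\norm{\eta}.
\]
That is,
\begin{equation}\label{eL2}
k\norm{\eta}\lesssim kh\,S\La.
\end{equation}

\emph{Step 2: a discrete G\aa rding inequality.} Let $v\in V_h$, and let $Q$ be a block that meets $\supp\ta$. The number of elements meeting the interior of $Q$ is bounded, and they are connected to each other through edges/faces that meet $Q$. Let $a$ be the affine function that agrees with $v$ on one of them. Then $\norm{\na(v-a)}_{L^\infty(Q)}$ is at most the sum of $|[\pa v/\pa n_e]|$ over these edges/faces. We apply \eqref{eloc} to $v-a$ for the components $G_j$, and to $v$ for the component $R$. Summing over $Q$, we find
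\[
\epsilon:=\norm{D_hv-Dv}_{L^2(\supp\ta)}\lesssim J(v,v)^{1/2}+kh\norm{Dv}.
\]
By \eqref{ebh}, $|\re b_h(v,v)-\re b(v,v)|\lesssim\epsilon(\epsilon+\norm{Dv})$. We combine this with \eqref{egar} and Young's inequality, and choose $c_0$ small enough to absorb the terms containing $kh\norm{Dv}$. For $v=\eta$ the result is
\begin{equation}\label{edgar}
\norm{D\eta}^2\lesssim k^2\norm{\eta}^2+J(\eta,\eta)+|r(\eta)|.
\end{equation}

\emph{Step 3: conclusion.} Suppose first that $k^2h\ge1$. Then $h\le h/\ga=(kh)^2$. By \eqref{estar} and \eqref{eeta},
\[
J(\eta,\eta)+|r(\eta)|\lesssim(h/\ga+h)\La^2\lesssim(kh\La)^2 .
\]
Now \eqref{edgar} and \eqref{eL2} give $\norm{D\eta}\lesssim khS\La$.

Suppose next that $k^2h<1$, so that $\ga=1$. By \eqref{eim}, \eqref{eres} and $\om\lesssim k$,
\[
J(\eta,\eta)\le|r(\eta)|\lesssim kh\La\big(\norm{D\eta}+J(\eta,\eta)^{1/2}\big).
\]
Together with \eqref{edgar} and Young's inequality, this gives
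\[
\norm{D\eta}^2+J(\eta,\eta)\lesssim k^2\norm{\eta}^2+(kh\La)^2 .
\]
We conclude again by \eqref{eL2}. The proof is complete.
\end{proof}

\begin{remark}
(a) On $V_h$ we have $|b_h(v,w)|\lesssim(1+kh)\norm{Dv}\norm{Dw}$ and $|b_h(v,v)|\ge h\norm{Dv}^2$. So for $kh\simeq1$ the discrete form is uniformly bounded, and its inf-sup constant is at least of order $1/k$. The accuracy is not bought with large matrix entries or with bad conditioning.

(b) For $k^2h\ge1$, our penalty parameter is $kh$ times the value $(k^3h^2)^{-1}$ at which the unconditional stability bound of \cite{wu} becomes optimal. The factor $kh$ keeps the error caused by the dissipation at the level of the interpolation error.
\end{remark}

\section{Examples and concluding remarks}\label{sec-7}

\subsection{The Helmholtz equation}
For \eqref{e1.1}--\eqref{e1.2} on a convex domain, it is known that $k\norm{u}\lesssim\norm{f}+\norm{g}_\Ga$ \cite{cf06,h07}. Thus (A1)--(A4) hold with $S\lesssim1$, and we obtain the following improvement of \eqref{e1.3}.

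\begin{corollary}
For the problem \eqref{e1.1}--\eqref{e1.2} in two or three dimensions, on any shape regular and quasi-uniform mesh and for all $k\ge1$, the solution of \eqref{ecip} satisfies
\[
\norm{\na(u-u_h)}+k\norm{u-u_h}\lesssim\min\{1,kh\}\,M(f,g).
\]
\end{corollary}

The order is the best possible. Indeed, for the plane wave $u=e^{\ii kx_1}$ we have $M(f,g)\simeq k$. If $kh\le1$, the distance in $L^2(\Om)$ from $\na u$ to the piecewise constant fields is $\gtrsim k^2h$.

\subsection{Heterogeneous media and systems}
Theorem~\ref{tmain} applies to $-\dv(a\na u)-k^2\rho u=f$ with a Lipschitz symmetric positive definite matrix $a$ and a Lipschitz function $\rho>0$, provided $a=I$ and $\rho=1$ near $\Ga$. Suppose $0\in\Om$. If $a-(x\cdot\na)a$ and $\rho+x\cdot\na\rho$ are uniformly positive, then $S$ is bounded in $k$ \cite{gps19}, and the method has no pollution error.

The following energy densities also have the form $A\,Du\cdot\overline{Du}$ with a Hermitian matrix $A$ satisfying (A1):
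\begin{itemize}
\item[(a)] $|\na u|^2-|ku-\ii\,\mathbf v\cdot\na u|^2$, for acoustics in a Lipschitz flow $\mathbf v$ with $\max|\mathbf v|<1$;
\item[(b)] $\mathsf C\,\varepsilon(u):\varepsilon(\bar u)-k^2\rho|u|^2$, for elasticity with strain $\varepsilon(u)$ and any Lipschitz positive definite elasticity tensor $\mathsf C$;
\item[(c)] $\mu^{-1}\curl u\cdot\curl\bar u+|\dv(\epsilon u)|^2-k^2\epsilon u\cdot\bar u$, for the regularized Maxwell system with real symmetric positive definite $\mu\in W^{1,\infty}$ and $\epsilon\in W^{2,\infty}$.
\end{itemize}
Assumptions (A1) and (A2) are preserved under convex combinations with Lipschitz weights and under the addition of absorption. So each of these media can be surrounded by an absorbing layer in which the coefficients change to those of (A3). Theorems~\ref{tsta} and \ref{tmain} then apply whenever the resulting problem is well posed.

One case needs no geometric condition at all. Suppose a passive medium has an additional attenuation term $\ii k\sigma_0u$ throughout $\Om$, with a fixed $\sigma_0>0$. Waves then still travel over a number of wavelengths proportional to $k$. The imaginary part of \eqref{eweak} gives (A4) with $S=\max\{1,1/\sigma_0\}$. Hence the error is $O(kh)\,M(f,g)$ for every such medium.

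\subsection{Limitations}
Our results are theoretical, and we report no numerical tests. We have not tried to minimize the stencil or the constants. The correction samples the finite element function on an auxiliary tensor grid that is a few times coarser than the mesh, so the method is not obtained by merely tuning the parameters of the jump penalty. The $L^2$ estimate in \eqref{emain} is only of first order in $h$. For trapping problems, \eqref{emain} still holds but deteriorates with $S$. Finally, obstacles and jumps in the coefficients are not covered. Our argument would require an analogue of Theorem~\ref{tcont} near each such surface.

\begin{thebibliography}{99}
\small
\bibitem{abdg98} C.~Amrouche, C.~Bernardi, M.~Dauge and V.~Girault, Vector potentials in three-dimensional non-smooth domains, \emph{Math. Methods Appl. Sci.}, 21 (1998), 823--864.
\bibitem{bips95} I.~Babu\v ska, F.~Ihlenburg, E.~T. Paik and S.~A. Sauter, A generalized finite element method for solving the Helmholtz equation in two dimensions with minimal pollution, \emph{Comput. Methods Appl. Mech. Engrg.}, 128 (1995), 325--359.
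\bibitem{bs97} I.~Babu\v ska and S.~A. Sauter, Is the pollution effect of the FEM avoidable for the Helmholtz equation considering high wave numbers?, \emph{SIAM J. Numer. Anal.}, 34 (1997), 2392--2423.
\bibitem{bwz16} E.~Burman, H.~Wu and L.~Zhu, Linear continuous interior penalty finite element method for Helmholtz equation with high wave number: one-dimensional analysis, \emph{Numer. Methods Partial Differential Equations}, 32 (2016), 1378--1410.
\bibitem{cstw26} H.~Chen, Z.~Su, D.~Tan and H.~Wu, A continuous interior penalty localized orthogonal decomposition method for large-wavenumber Helmholtz problems with UPML, arXiv:2611.35462.
\bibitem{cg24} P.-H. Cocquet and M.~J. Gander, Asymptotic dispersion correction in general finite difference schemes for Helmholtz problems, \emph{SIAM J. Sci. Comput.}, 46 (2024).
\bibitem{cf06} P.~Cummings and X.~Feng, Sharp regularity coefficient estimates for complex-valued acoustic and elastic Helmholtz equations, \emph{Math. Models Methods Appl. Sci.}, 16 (2006), 139--160.
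\bibitem{dd76} J.~Douglas, Jr. and T.~Dupont, Interior penalty procedures for elliptic and parabolic Galerkin methods, in \emph{Lecture Notes in Phys.} 58, Springer, 1976, 207--216.
\bibitem{dw15} Y.~Du and H.~Wu, Preasymptotic error analysis of higher order FEM and CIP-FEM for Helmholtz equation with high wave number, \emph{SIAM J. Numer. Anal.}, 53 (2015), 782--804.
\bibitem{fw09} X.~Feng and H.~Wu, Discontinuous Galerkin methods for the Helmholtz equation with large wave number, \emph{SIAM J. Numer. Anal.}, 47 (2009), 2872--2896.
\bibitem{fhp24} P.~Freese, M.~Hauck and D.~Peterseim, Super-localized orthogonal decomposition for high-frequency Helmholtz problems, \emph{SIAM J. Sci. Comput.}, 46 (2024).
\bibitem{gms26} J.~Galkowski, M.~Meliani and E.~A. Spence, The $hp$-FEM does not suffer from the pollution effect for piecewise-smooth Helmholtz problems with Gevrey regularity at boundaries, arXiv:2607.16073.
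\bibitem{gs25} J.~Galkowski and E.~A. Spence, Sharp preasymptotic error bounds for the Helmholtz $h$-FEM, \emph{SIAM J. Numer. Anal.}, 63 (2025), 1--22.
\bibitem{gs26} J.~Galkowski and E.~A. Spence, Numerical analysis of the high-frequency Helmholtz equation using semiclassical analysis, arXiv:2511.15287.
\bibitem{gr86} V.~Girault and P.-A. Raviart, \emph{Finite Element Methods for Navier--Stokes Equations}, Springer, 1986.
\bibitem{gps19} I.~G. Graham, O.~R. Pembery and E.~A. Spence, The Helmholtz equation in heterogeneous media: a priori bounds, well-posedness, and resonances, \emph{J. Differential Equations}, 266 (2019), 2869--2923.
\bibitem{gdv16} M.~N. Guddati, V.~Druskin and A.~Vaziri Astaneh, Exponential convergence through linear finite element discretization of stratified subdomains, \emph{J. Comput. Phys.}, 322 (2016); arXiv:1507.05038.
\bibitem{h07} U.~Hetmaniuk, Stability estimates for a class of Helmholtz problems, \emph{Commun. Math. Sci.}, 5 (2007), 665--678.
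\bibitem{ib95} F.~Ihlenburg and I.~Babu\v ska, Finite element solution of the Helmholtz equation with high wave number. Part I: The $h$-version of the FEM, \emph{Comput. Math. Appl.}, 30 (1995), 9--37.
\bibitem{ks74} H.-O. Kreiss and G.~Scherer, Finite element and finite difference methods for hyperbolic partial differential equations, in \emph{Mathematical Aspects of Finite Elements in Partial Differential Equations}, Academic Press, 1974, 195--212.
\bibitem{lly24} B.~Li, Y.~Li and Z.~Yang, An optimized CIP-FEM to reduce the pollution errors for the Helmholtz equation on a general unstructured mesh, \emph{J. Comput. Phys.}, 511 (2024).
\bibitem{ms10} J.~M. Melenk and S.~Sauter, Convergence analysis for finite element discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary conditions, \emph{Math. Comp.}, 79 (2010), 1871--1914.
\bibitem{ms11} J.~M. Melenk and S.~Sauter, Wavenumber explicit convergence analysis for Galerkin discretizations of the Helmholtz equation, \emph{SIAM J. Numer. Anal.}, 49 (2011), 1210--1243.
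\bibitem{p17} D.~Peterseim, Eliminating the pollution effect in Helmholtz problems by local subscale correction, \emph{Math. Comp.}, 86 (2017), 1005--1036.
\bibitem{s23} K.~Sagiyama, Absorbing boundary conditions for the Helmholtz equation using Gauss--Legendre quadrature reduced integrations, arXiv:2308.12255.
\bibitem{wu} H.~Wu, Continuous interior penalty finite element methods for the Helmholtz equation with large wave number, arXiv:1106.4079 (2011).
\bibitem{zw23} Y.~Zhou and H.~Wu, Dispersion analysis of CIP-FEM for the Helmholtz equation, \emph{SIAM J. Numer. Anal.}, 61 (2023), 1278--1292.
\bibitem{zw13} L.~Zhu and H.~Wu, Preasymptotic error analysis of CIP-FEM and FEM for Helmholtz equation with high wave number. Part II: $hp$ version, \emph{SIAM J. Numer. Anal.}, 51 (2013), 1828--1852.
\bibitem{z00} O.~C. Zienkiewicz, Achievements and some unsolved problems of the finite element method, \emph{Internat. J. Numer. Methods Engrg.}, 47 (2000), 9--28.
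\end{thebibliography}

\end{document}
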